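\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Optimal expanders in locally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal order of the expansion that local sparseness guarantees. A $(c_1,c_2,\alpha)$-graph has $n$ vertices and at least $c_1n$ edges, while each set $W$ of at most $\alpha n$ vertices spans fewer than $c_2|W|$ edges. Krivelevich proved that such a graph contains a linearly sized expander if its degrees are bounded. We show that, with no assumption on the degrees, it contains an induced subgraph on at least $\alpha n$ vertices with vertex expansion $\ln(c_1/c_2)/\log_2(2/\alpha)$. We then prove that this is best possible up to an absolute constant factor, for all $c_1>c_2>1$ and all $\alpha$ below a fixed power of half the threshold at which such graphs exist.

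The construction also removes the $\log\log$ factors from a theorem of Moshkovitz and Shapira on graphs without expanding subgraphs.
\end{abstract}

\section{Introduction and main results}\label{sec-intro}

This paper asks how good an expander must be hidden in a graph whose small subsets are sparser than the whole.

Many arguments about sparse graphs begin by passing to an expanding subgraph; see the surveys \cite{Kri19,Mon26}. In a general graph this subgraph may have to be small, and its expansion may have to vanish with its order. Krivelevich \cite{Kri18} found a simple condition under which neither happens. We start with the two definitions involved. For a graph $G$ and a vertex set $W$, let $N_G(W)$ be the set of vertices outside $W$ with a neighbor in $W$.

\begin{defin}
A graph $G$ on $n$ vertices is a {\em $\gamma$-expander} if $|N_G(W)|\ge\gamma|W|$ whenever $|W|\le n/2$.
\end{defin}

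\begin{defin}
Let $c_1>c_2>1$ and $0<\alpha<1$. A graph on $n$ vertices is a {\em $(c_1,c_2,\alpha)$-graph} if
\begin{enumerate}
\item it has at least $c_1n$ edges;
\item every non-empty set $W$ of at most $\alpha n$ vertices spans fewer than $c_2|W|$ edges.
\end{enumerate}
\end{defin}

For which parameters do such graphs exist? The answer is governed by
$$
\Lambda=\Lambda(c_1,c_2)=\frac{c_2}{c_2-1}\,\ln\frac{c_1}{c_2}\,.
$$

\begin{propos}\label{prop-range}
If there are arbitrarily large $(c_1,c_2,\alpha)$-graphs, then $\ln(2/\alpha)\ge\Lambda/9$.
\end{propos}

(For fixed $c_2$ and large $c_1$, a much sharper bound is due to Janzer, Sudakov and Tomon \cite{JST22}. We need one that is uniform in all parameters.)

The main theorem of \cite{Kri18} states that a $(c_1,c_2,\alpha)$-graph on $n$ vertices with maximum degree at most $\Delta$ has an induced subgraph on at least $\alpha n$ vertices with expansion
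\begin{equation}\label{old}
\frac{c_1-c_2}{\Delta\lceil\log_2(1/\alpha)\rceil}\,.
\end{equation}
Our first result drops the degree assumption and improves the bound.

\begin{thm}\label{thm1}
Let $c_1>c_2>1$ and $0<\alpha<1$. Every $(c_1,c_2,\alpha)$-graph on $n$ vertices contains an induced subgraph on more than $\alpha n$ vertices, of minimum degree greater than $c_2$, which is a $\gamma$-expander for
$$
\gamma=\frac{\ln(c_1/c_2)}{\log_2(2/\alpha)}\,.
$$
\end{thm}

Since $\Delta\ge 2c_1$ and $\ln(c_1/c_2)>1-c_2/c_1$, this exceeds (\ref{old}) for every choice of the parameters. The gain is a factor of order $\Delta/c_1$, with a further factor $\ln(c_1/c_2)$ when $c_1/c_2$ is large. Our second result shows that only an absolute constant is left to gain. This remains so if the degrees are bounded, and if we accept any subgraph of more than constant size.

\begin{thm}\label{thm2}
There is an absolute constant $C$ with the following property. Let $c_1>c_2>1$ and $\ln(1/\alpha)\ge C(1+\Lambda)$. Then there are $m_0=m_0(c_1,c_2,\alpha)$ and arbitrarily large $(c_1,c_2,\alpha)$-graphs of maximum degree at most $Cc_1$, in which no subgraph on at least $m_0$ vertices is a $\gamma$-expander for
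$$
\gamma=C\,\frac{\ln(c_1/c_2)}{\ln(1/\alpha)}\,.
$$
\end{thm}

By Proposition \ref{prop-range}, if arbitrarily large $(c_1,c_2,\alpha)$-graphs exist at all, then Theorem \ref{thm2} applies with $(\alpha/2)^{11C}$ in place of $\alpha$. This replacement changes the bound of Theorem \ref{thm1} by a constant factor only. In this sense the two theorems match over the whole range of the parameters. We do not prove optimality in the remaining window $\ln(1/\alpha)<C(1+\Lambda)$. We also do not address the algorithmic version of the problem, considered in \cite{Kri18}.

We now compare these statements with earlier work. Theorem \ref{thm1} has a short proof, based on a known idea. Koml\'os and Szemer\'edi \cite{KS96} found expanders by choosing a subgraph that is extremal for a suitably weighted density; see also \cite{SS15}. Tomon \cite{Tom24} used the weighting $e(H)/v(H)^{1+\tau}$ and showed that it yields vertex expansion. We truncate his weighting at the scale $\alpha n/2$.

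Most of our work goes into Theorem \ref{thm2}. The closest result is due to Moshkovitz and Shapira \cite{MS18}. They constructed random subgraphs of the hypercube with average degree up to order $\log\log n$ and nearly logarithmic girth, in which every $m$-vertex subgraph containing a cycle has a separator of size $m(\log\log m)^2/\log m$. They note that the exponent $2$ can be lowered to $1+o(1)$. Like them, we use the cube, random edges, and a metric embedding argument in the spirit of \cite{LLR95}. There are two differences. Our vertices are subcubes rather than points, which gives the right dependence on the density. Also, we destroy all cycles inside Hamming balls of linear radius, and not only the short cycles, which removes the $\log\log$ factors. As a by-product we obtain $n$-vertex graphs with $dn$ edges in which every subgraph containing a cycle has expansion $O(\log d/\log n)$. This is optimal; see Theorem \ref{thm3}.

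Section \ref{sec-main} contains the proofs of Theorem \ref{thm1} and Proposition \ref{prop-range}. Section \ref{sec-random} presents the random construction. In Section \ref{sec-dens} we adapt it to arbitrary $c_1,c_2$ and prove Theorem \ref{thm2}. Section \ref{sec-sep} gives consequences for separators and minors.

\medskip

\noindent{\bf Notation.} The {\em density} of a graph $(V,E)$ is $|E|/|V|$. We write $e_G(W)$, or $e(W)$, for the number of edges spanned by $W$. A set {\em touches} an edge if it contains at least one of its ends. An $n$-vertex graph is {\em $(c,L)$-sparse} if $e(W)\le c|W|$ whenever $|W|\le e^{-L}n$. All constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Finding the expander}\label{sec-main}

The idea is to prescribe a density for each size of a set, growing from $c_2$ to $c_1$ as a power of the size, and to take a minimal set $U$ that meets its prescription. If $W\subset U$ has few neighbors, then the edges of $U$ are covered by two smaller sets with little overlap. By minimality, these two sets cannot hold enough edges.

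Let $G=(V,E)$ be a $(c_1,c_2,\alpha)$-graph on $n$ vertices, and put
$$
\tau=\frac{\ln(c_1/c_2)}{\ln(2/\alpha)}\,.
$$
We first check that $\tau<1$. Let $k=\lfloor\alpha n\rfloor$. If $k\le2$, then $c_1/c_2<n/2<2/\alpha$. If $k\ge3$, then averaging over all $k$-sets gives $c_2k>c_1k(k-1)/n$. Hence $c_1/c_2<n/(k-1)\le 2n/(k+1)<2/\alpha$.

\medskip

\noindent{\bf Proof of Theorem \ref{thm1}.} Note that $\gamma=\tau\ln2<1$. Define
$$
\rho(x)=c_1\left(\frac{\max\{x,\alpha n/2\}}{n}\right)^{\tau}.
$$
This function is non-decreasing, with $\rho(0)=c_2$ and $\rho(n)=c_1$. Let $U$ be an inclusion-minimal non-empty set with $e(U)\ge\rho(|U|)|U|$; it exists because $V$ satisfies this inequality. Put $m=|U|$ and $H=G[U]$. Local sparseness gives $m>\alpha n$. By minimality, every degree in $H$ is at least $\rho(m)m-\rho(m-1)(m-1)\ge\rho(m)>c_2$.

Suppose that $W\subset U$ has size $xm$ with $0<x\le1/2$, and that $|N_H(W)|<\gamma|W|$. Let $X=W\cup N_H(W)$, so that $|X|<(1+\gamma)xm<m$. Every edge of $H$ lies inside $X$ or inside $U\setminus W$, and both are proper subsets of $U$. Therefore
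$$
\rho(m)m\le\rho(|X|)|X|+\rho((1-x)m)\,(1-x)m\,.
$$
Since $m/2>\alpha n/2$, we have $\rho(|X|)\le\rho(m)\left(\frac{1+\gamma}{2}\right)^\tau$ and $\rho((1-x)m)=\rho(m)(1-x)^\tau$. It follows that
$$
1-(1-x)^{1+\tau}<x\,(1+\gamma)^{1+\tau}\,2^{-\tau}.
$$
The left side is concave in $x$ and vanishes at $0$. Comparing with its value at $1/2$, we see that it is at least $x(2-2^{-\tau})$. Thus
$$
2e^{\gamma}-1=2^{1+\tau}-1<(1+\gamma)^{1+\tau}\le(1+\gamma)^2,
$$
contradicting $e^\gamma\ge1+\gamma+\gamma^2/2$. So $H$ is a $\gamma$-expander. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Proposition \ref{prop-range}.} Let $n$ be large, and let $H$ be a minimal induced subgraph of $G$ with density at least $c_1$. Then $H$ is connected, it has more than $\alpha n$ vertices, and every $X\subseteq V(H)$ touches at least $c_1|X|$ of its edges. Put $q=\lceil1/\tau\rceil\le2/\tau$.

We claim that any $U\subseteq V(H)$ with $\alpha n/2\le|U|\le\alpha n$ can be extended by at most $2q$ vertices of $H$ so that $e(U)-|U|$ increases. Let $U_i$ be the set of vertices within distance $i$ of $U$ in $H$. For each vertex of $U_i\setminus U_{i-1}$, $1\le i\le q$, fix an edge to a parent in $U_{i-1}$. Suppose that $U_q$ spans only these edges and the edges inside $U$. Then for $i<q$,
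$$
c_1|U_i|\le e(U_{i+1})=e(U)+|U_{i+1}\setminus U|<c_2|U_{i+1}|\,,
$$
so $|U_q|>(c_1/c_2)^q\alpha n/2\ge n$, which is impossible. Hence $U_q$ spans a further edge. Adding its ends and their ancestors to $U$ proves the claim.

Start with a connected set of $\lceil\alpha n/2\rceil$ vertices, and apply the claim $j=\lfloor(\alpha n/2-1)/(2q)\rfloor$ times. The resulting set $U$ has at most $\alpha n$ vertices, so $j-1\le e(U)-|U|<(c_2-1)\alpha n$. Letting $n\to\infty$ gives $c_2-1\ge1/(4q)\ge\tau/8$. Therefore $c_2/(c_2-1)\le1+8/\tau\le9/\tau$, which is the assertion. \hfill$\Box$

\section{Random graphs with no expanding subgraphs}\label{sec-random}

We need a certificate that no large subgraph of a graph expands. Ours is a drawing of the graph in which balls look like trees. If a subgraph is spread out in the drawing, a coordinate hyperplane cuts it cheaply. Otherwise most of it lies in one ball, and it is cut like a tree.

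All distances in $\R^M$ are $\ell_1$-distances. A {\em box} is a product of $M$ closed bounded intervals, possibly degenerate. Its {\em size} is the sum of their lengths, which equals its diameter.

\begin{defin}
A graph $G$ is {\em $(r,t)$-thin} if its vertices $v$ can be assigned boxes $Q_v$ of size at most $1$ in some $\R^M$ so that
\begin{enumerate}
\item adjacent vertices have intersecting boxes;
\item for every $z\in\R^M$, the {\em ball} $B(z)=\{v:\dist(z,Q_v)\le r\}$ induces a subgraph of treewidth less than $t$.
\end{enumerate}
\end{defin}

Thinness passes to subgraphs. Note also that $\dist(z,Q_v)$ changes by at most $1$ along an edge. We use the standard fact that a graph of treewidth less than $t$ has a set of at most $t$ vertices whose removal leaves components of at most half its order \cite{RS86}.

\begin{lemma}\label{lem-thin}
If an $(r,t)$-thin graph $H$ on $m\ge2$ vertices is a $\gamma$-expander, then $\gamma\le 8/r+4t/m$.
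\end{lemma}

\noindent{\bf Proof.} Trivially $\gamma\le2$. We may assume that $\gamma>8/r$, and so $r>4$. Let $I_v^i$ be the $i$-th interval of $Q_v$, and let $z_i$ be a median of the left endpoints of the intervals $I_v^i$, $v\in V(H)$. For $y>z_i$ let $W_i(y)=\{v:I_v^i\subset(y,\infty)\}$, and for $y<z_i$ let $W_i(y)=\{v:I_v^i\subset(-\infty,y)\}$. These sets have size at most $m/2$, and every $v\in N_H(W_i(y))$ has $y\in I_v^i$. Hence
$$
\gamma|W_i(y)|\le|\{v:y\in I_v^i\}|\,.
$$
Integrate over $y$ and sum over $i$. With $z=(z_i)$ and $f(v)=\dist(z,Q_v)$, we obtain $\gamma\sum_vf(v)\le m$. Thus fewer than $m/4$ vertices have $f(v)>r/2$.

The interval $(r/2,r]$ contains at least $r/4$ disjoint intervals of the form $(a,a+1]$. For one of them, the set $S_1=\{v:a<f(v)\le a+1\}$ has at most $m/r$ vertices. It separates $A=\{v:f(v)\le a\}$ from the fewer than $m/4$ remaining vertices. Since $A\subseteq B(z)$, we can add at most $t$ vertices to $S_1$ and obtain a set $S$ such that all components of $H-S$ have at most $m/2$ vertices.

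If $|S|\ge m/2$, then $\gamma\le2\le4|S|/m$. Otherwise some union $W$ of components of $H-S$ satisfies $m/4\le|W|\le m/2$. As $N_H(W)\subseteq S$, again $\gamma\le4|S|/m$. Finally, $|S|\le m/r+t$. \hfill$\Box$

\bigskip

The next lemma is the core of the construction.

\begin{lemma}\label{lem-core}
Let $d\ge2$ and $D\ge8$ be integers, and let $0<\eta\le1$. Call a graph {\em good} if it is $(D/16,2)$-thin, has density $d$, and has maximum degree at most $32d$.
\begin{enumerate}
\item[(a)] There is a good graph on $n$ vertices with $2^D\le n\le d^{64D}$.
\item[(b)] There are arbitrarily large good graphs that are $(1+\eta,L)$-sparse for $L=(32D+11/\eta)\ln d$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Put $k=\lceil\ln(8d)/\ln(8/7)\rceil\le32\ln d$. A {\em type} is a word in $\{0,1,*\}^{kD}$, divided into $k$ blocks of length $D$, with exactly one star in each block. A type $a$ defines a box $Q_a\subset\R^{kD}$ of size $k$, in which a star stands for $[0,1]$. The number of types is $T=(D2^{D-1})^k$, and
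$$
8d\le2^{kD}\le T\le e^{kD}\le d^{32D}.
$$

\smallskip\noindent{\em A random walk on types.} In one step, replace each star by a random bit, and then put a star at a random position of each block. All choices are uniform and independent. The transition probability from $a$ to $b$ is
$$
P(a,b)=\frac{|Q_a\cap Q_b\cap\{0,1\}^{kD}|}{(2D)^k}\,.
$$
So $P$ is symmetric, and $P(a,b)=0$ if the two boxes are disjoint.

For $z\in\{0,1\}^{kD}$, let ${\cal B}_z$ be the set of types $a$ with $\dist(z,Q_a)\le kD/8$, and let $P_z$ be the restriction of the matrix $P$ to ${\cal B}_z$. We claim that for all $j\ge1$,
\begin{equation}\label{trace}
\operatorname{tr}P_z^{\,j}\le T(8d)^{-j}.
\end{equation}
Let $h(a)=2^{-\dist(z,Q_a)}$. Consider a block in which $a$ disagrees with $z$ in $s$ unstarred positions. After its star is filled, the number $s'$ of disagreements is $s$ or $s+1$, with equal probability. The new star then hides one of them with probability $s'/D$. So this block multiplies $h$, in expectation, by
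$$
\frac12\left(1+\frac sD\right)+\frac14\left(1+\frac{s+1}D\right)=\frac34+\frac{3s+1}{4D}\,.
$$
For $a\in{\cal B}_z$, the average of $s$ over the blocks is at most $D/8$. By independence of the blocks and the AM--GM inequality,
$$
(Ph)(a)\le\left(\frac34+\frac3{32}+\frac1{32}\right)^kh(a)=\left(\frac78\right)^kh(a)\le\frac{h(a)}{8d}\,.
$$
Iterating, $P_z^{\,j}(a,a)h(a)\le(P_z^{\,j}h)(a)\le(8d)^{-j}h(a)$. This proves (\ref{trace}).

\smallskip\noindent{\em The graph.} Let $N\ge T$, and take $N$ vertices of each type, $n=NT$ in total. Join two vertices of types $a,b$ with probability $4dP(a,b)/N$, independently for all pairs. The expected number of edges is at least $2dn-2dn/N\ge2dn-n/4$.

Call a cycle {\em bad} if the types of all its vertices lie in one set ${\cal B}_z$. By (\ref{trace}), the expected number of bad cycles is at most
$$
\sum_z\sum_{j\ge3}(4d)^j\operatorname{tr}P_z^{\,j}\le2^{kD}\,T\sum_{j\ge3}2^{-j}\le\frac{T^2}4\le\frac n4\,.
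$$
Every vertex $v$ satisfies $\mathbb E[\deg(v)(\deg(v)-1)]\le(4d)^2$. So the expected number of edges at vertices of degree greater than $32d$ is at most $n(4d)^2/(32d)=dn/2$.

Delete these edges, and one edge from each bad cycle. The number of remaining edges is at most $16dn$, and its expectation is at least $(3d/2-1/2)n\ge5dn/4$. Hence with probability at least $1/64$ it is at least $dn$. In that case, delete further edges to leave exactly $dn$.

Give each vertex the box of its type. Let $z\in\R^{kD}$, and let $z'$ be a nearest point of $\{0,1\}^{kD}$. Comparing coordinates shows that $\dist(z',Q_a)\le2\dist(z,Q_a)$ for every type $a$. So the vertices whose boxes are within distance $kD/16$ of $z$ have their types in ${\cal B}_{z'}$, and they induce a forest. Scaling by $1/k$ shows that the graph is $(D/16,2)$-thin. Taking $N=T$ proves (a).

\smallskip\noindent{\em Local sparseness.} For (b), it suffices to show that the random graph, before the deletions, is $(1+\eta,L)$-sparse with probability tending to $1$ as $N\to\infty$. If it is not, then some connected set of $s\le e^{-L}n$ vertices spans a spanning tree and $x=\lfloor\eta s\rfloor+2\ge\eta s+1$ further edges.

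There are at most $4^s$ unlabeled trees on $s$ vertices. Since $P$ is stochastic, each has at most $n(4d)^{s-1}$ copies in expectation. All edge probabilities are at most $4dT/n$. Put $A=2edT/\eta$. From $2ed\le d^4$, $1/\eta\le d^{1/\eta}$ and $32d\le d^6$ we get $Ae^{-L}\le(32d)^{-1/\eta}$. So the expected number of the above configurations on $s$ vertices is at most
$$
n(16d)^s\left(\frac{es^2}{2x}\cdot\frac{4dT}n\right)^x\le n(16d)^s\left(\frac{As}n\right)^{\eta s+1}=As\left[16d\left(\frac{As}{n}\right)^\eta\right]^s\le As\,2^{-s}.
$$
For each fixed $s$, the third expression tends to $0$ as $n\to\infty$. By dominated convergence, so does its sum over $s\le e^{-L}n$. \hfill$\Box$

\bigskip

Taking $D=\lfloor L/(64\ln d)\rfloor$ in part (b) gives the form that we will use.

\begin{lemma}\label{lem-base}
Let $d\ge2$ be an integer, let $0<\eta\le1$, and let $L\ge512\,\eta^{-1}\ln d$. There are arbitrarily large graphs of density $d$ and maximum degree at most $32d$ that are $(1+\eta,L)$-sparse and $(2^{-11}L/\ln d,\,2)$-thin.
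\end{lemma}

\section{Arbitrary densities}\label{sec-dens}

Lemma \ref{lem-base} suffices for Theorem \ref{thm2} when $c_2$ is bounded and $c_1/c_2$ is bounded away from $1$. Three operations reach all other pairs. Blowing up makes both densities large, and subdividing brings both close to $1$. Replacing vertices by long thick paths brings the two densities close to each other.

\begin{lemma}\label{lem-blow}
Let $G$ be $(r,t)$-thin and $(c,L)$-sparse, with maximum degree at most $\Delta$ and $n\ge2(\Delta+1)e^L$ vertices. Form $G'$ by replacing each vertex by an independent class of $w$ vertices, and each edge by a complete bipartite graph. Then $G'$ is $(r,wt)$-thin and $(wc,L+1)$-sparse. Its density is $w$ times that of $G$.
\end{lemma}

\noindent{\bf Proof.} The density is immediate, and for thinness we give each class the box of its vertex. For sparseness we use Zykov's symmetrization. Let $W\subseteq V(G')$ with $|W|\le e^{-L-1}wn$. Call a class {\em split} if it meets both $W$ and its complement. Suppose that two non-adjacent classes are split. Move elements of $W$ from the one with fewer neighbors in $W$ to the other, until one of them is no longer split. This preserves $|W|$ and does not decrease $e(W)$. So we may assume that the split classes are pairwise adjacent, and then there are at most $\Delta+1$ of them.

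The quantity $e(W)-wc|W|$ is affine in the number of vertices taken from any one class. We can therefore fill or empty the split classes, one by one, without decreasing it. We arrive at the union of the classes of a set $X\subseteq V(G)$ with $|X|\le|W|/w+\Delta+1\le e^{-L}n$. There the quantity equals $w^2(e_G(X)-c|X|)\le0$. \hfill$\Box$

\bigskip

Write $u(c)=1-1/c$. Suppose that each edge of a graph of density $\rho>0$ is subdivided by $\ell$ new vertices. The new density is $\rho'=(\ell+1)\rho/(1+\ell\rho)$, so
\begin{equation}\label{subdiv}
u(\rho)=(\ell+1)\,u(\rho')\,.
\end{equation}

\begin{lemma}\label{lem-sub}
Let $\ell\ge1$, $r\ge4$, and let $c,c'>1$ satisfy $u(c')=(\ell+1)u(c)$. Let $G$ be $(r,t)$-thin and $(c',L)$-sparse, with maximum degree at most $\Delta$, where $\Delta\ge1$. Form $G'$ by subdividing each edge by $\ell$ new vertices. Then $G'$ is $(\ell r/4,t+2)$-thin and $(c,L+\ln\Delta)$-sparse.
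\end{lemma}

\noindent{\bf Proof.} Choose points $x_v\in Q_v$. For an edge $vv'$ we have $\|x_v-x_{v'}\|_1\le2$. Give each old vertex $v$ the box $\{x_v\}$. Cut the segment $x_vx_{v'}$ into $\ell$ equal pieces, and give the $j$-th new vertex on $vv'$ the smallest box containing the $j$-th piece. These boxes have size at most $2/\ell$, and adjacent vertices have intersecting boxes.

If the box of a new vertex on $vv'$ is within distance $r-2$ of a point $z$, then $v,v'\in B(z)$. Hence the vertices of $G'$ whose boxes are within distance $r-2$ of $z$ induce a subgraph of a subdivision of $G[B(z)]$. Its treewidth is less than $t+2$. Since $r-2\ge r/2$, scaling by $\ell/2$ proves thinness.

Let $W\subseteq V(G')$ be minimal with $e(W)>c|W|$. As $c>1$, the graph $G'[W]$ has minimum degree at least $2$. So it is the subdivision of a subgraph $F$ of $G$. By (\ref{subdiv}), $F$ has density greater than $c'$, and hence more than $e^{-L}|V(G)|$ vertices. Therefore
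$$
|W|\ge(\ell+1)|V(F)|>e^{-L}(\ell+1)|V(G)|\ge e^{-L}|V(G')|/\Delta\,.\eqno\Box
$$

\begin{lemma}\label{lem-path}
Let $8/5\le c\le5$, and let $\ell\ge1$ be an integer. Let $G$ be an $(r,2)$-thin and $(6/5,L)$-sparse graph on $n$ vertices, with density $32$ and maximum degree at most $1024$. Then there is a graph $G'$ on $1024\ell n$ vertices, with density at least $c+1/(64\ell)$ and maximum degree at most $11$, which is $(\ell r/5,2048\ell)$-thin and $(c,L+9)$-sparse.
\end{lemma}

\noindent{\bf Proof.} Put $m=1024\ell$ and $b_i=\lfloor ci\rfloor-\lfloor c(i-1)\rfloor\in\{1,\dots,5\}$. Define a graph $F$ on $\{1,\dots,m\}$ by joining $i$ to those of $i-1,\dots,i-b_i$ that are positive. It has maximum degree at most $10$, and at least $\lfloor cm\rfloor-15\ge cm-16$ edges. We claim that
\begin{equation}\label{deficit}
e_F(U)\le c|U|-6/5\qquad\mbox{for every non-empty }U\subseteq V(F).
\end{equation}
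This is clear if $|U|=1$. Otherwise, count each edge at its larger end. The two smallest elements of $U$ contribute at most one edge. Split the other elements into maximal runs of consecutive integers. Each run $R$ has $\sum_{i\in R}b_i<c|R|+1$. In every run but the first, the initial element $i$ loses its edge to $i-1\notin U$, so the run contributes less than $c|R|$. Altogether $e_F(U)\le c(|U|-2)+2$, and $2c-2\ge6/5$. This proves (\ref{deficit}).

Call the vertices $\ell,2\ell,\dots,1024\ell$ of $F$ its {\em ports}. Replace each vertex $v$ of $G$ by a copy $F_v$ of $F$. Replace each edge $vv'$ by an edge between a port of $F_v$ and a port of $F_{v'}$, using each port at most once. The resulting graph $G'$ has density at least $(cm-16+32)/m=c+1/(64\ell)$.

To see that $G'$ is thin, place the two ports that represent an edge $vv'$ at one common point of $Q_v\cap Q_{v'}$. Place the unused ports of $F_v$, and an auxiliary index $0$, anywhere in $Q_v$. Linear interpolation gives points $y_0,\dots,y_m\in Q_v$ with $\|y_i-y_{i-1}\|_1\le1/\ell$. Give vertex $i$ of $F_v$ the smallest box containing the points $y_j$ with $\max\{0,i-5\}\le j\le i$. This box lies in $Q_v$ and has size at most $5/\ell$. Adjacent vertices of $G'$ have intersecting boxes. The vertices whose boxes are within distance $r$ of $z$ lie in the copies $F_v$ with $v\in B(z)$. As $B(z)$ induces a forest, they induce a graph of treewidth less than $2m$. Now scale by $\ell/5$.

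Finally, let $W\subseteq V(G')$ be minimal with $e(W)>c|W|$. Put $W_v=W\cap V(F_v)$ and $X=\{v:W_v\ne\emptyset\}$. By (\ref{deficit}),
$$
c|W|<e(W)\le c|W|-\tfrac65|X|+e_G(X)\,,
$$
so $|X|>e^{-L}n$. Every component $K$ of $F_v[W_v]$ contains at least two ports. Indeed, otherwise $K$ touches at most $e(K)+1<c|K|$ edges of $G'[W]$, and deleting $K$ contradicts minimality. Ports differ by at least $\ell$, and the ends of an edge of $F$ differ by at most $5$. So $|W_v|\ge\ell/5$ for every $v\in X$. It follows that $|W|>e^{-L}|V(G')|/5120$, and $5120<e^9$. \hfill$\Box$

\bigskip

We now combine the three operations. Write $\lambda=\ln(c_1/c_2)$, so that $\Lambda=\lambda/u(c_2)\ge\lambda$.

\begin{propos}\label{prop-all}
There is an absolute constant $K$ such that the following holds for all $c_1>c_2>1$ and $L\ge K(1+\Lambda)$. For some $t$, there are arbitrarily large graphs of density at least $c_1$ and maximum degree at most $Kc_1$ that are $(c_2,L)$-sparse and $(L/(K\lambda),t)$-thin.
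\end{propos}

\noindent{\bf Proof.} We distinguish four cases. Cases 1 and 2 are proved directly, with some constant $K_0$. Cases 3 and 4 each reduce to them in one step, and hold with a constant $K$ that is large in terms of $K_0$. Primed quantities refer to the pair $(c_1',c_2')$.

\smallskip\noindent{\em Case 1: $c_1\ge5/3$, $c_2\le5$ and $c_1-c_2>1/64$.} Put $d=\lceil c_1\rceil$ and $\eta=\min\{1,c_2-1\}\ge u(c_2)$. Here $\lambda\ge\ln(321/320)$, so $\ln d\le\lambda+\ln10=O(\lambda)$ and $\eta^{-1}\ln d=O(\Lambda)$. Lemma \ref{lem-base} gives the required graphs.

\smallskip\noindent{\em Case 2: $c_1\ge5/3$, $c_2\le5$ and $c_1-c_2\le1/64$.} Then $c_2>8/5$. Apply Lemma \ref{lem-base} with $d=32$, $\eta=1/5$, and $L-9$ in place of $L$. Then apply Lemma \ref{lem-path} with $c=c_2$ and $\ell=\lfloor1/(64(c_1-c_2))\rfloor$. The resulting graphs have density at least $c_1$, are $(c_2,L)$-sparse, and are thin with radius $\Omega(\ell L)$. Since $c_1-c_2\le c_1\lambda\le6\lambda$, we have $\ell=\Omega(1/\lambda)$.

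\smallskip\noindent{\em Case 3: $c_2>5$.} Put $w=\lceil c_2/5\rceil$ and $c_i'=c_i/w$. Then $5/2<c_2'\le5$, $\lambda'=\lambda$ and $\Lambda'\le2\Lambda$. Apply Case 1 or 2 to $(c_1',c_2')$ with $L-1$ in place of $L$, and then apply Lemma \ref{lem-blow}.

\smallskip\noindent{\em Case 4: $c_1<5/3$.} Put $\ell=\lfloor2/(3(c_1-1))\rfloor\ge1$, and define $c_i'$ by $u(c_i')=(\ell+1)u(c_i)$. We have
$$
u(c_1')=\frac{(\ell+1)(c_1-1)}{c_1}>\frac25\,,\qquad 1-u(c_1')=\frac{1-\ell(c_1-1)}{c_1}\ge\frac15\,.
$$
So $5/3<c_1'\le5$ and $1<c_2'<c_1'$. Moreover,
$$
\lambda'\le\frac{c_1'}{c_2'}-1=c_1'\big(u(c_1')-u(c_2')\big)\le5(\ell+1)\left(\frac1{c_2}-\frac1{c_1}\right)\le5(\ell+1)\lambda\,,
$$
and hence $\Lambda'\le5\Lambda$. Apply Case 1 or 2 to $(c_1',c_2')$ with $L'=L-\ln(5K_0)\ge L/2$. The graphs obtained have maximum degree at most $5K_0$. They are thin with radius $r=L'/(K_0\lambda')\ge L'/(5K_0\Lambda)$, which is at least $4$ for large $K$. Subdivide each edge by $\ell$ new vertices. By (\ref{subdiv}) and Lemma \ref{lem-sub}, the new graphs have density at least $c_1$, are $(c_2,L)$-sparse, and are thin with radius $\ell r/4\ge L/(80K_0\lambda)$. \hfill$\Box$

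\bigskip

\noindent{\bf Proof of Theorem \ref{thm2}.} Take $C=25K$ and $L=\ln(1/\alpha)$. Choose $c\in(1,c_2)$ so close to $c_2$ that replacing $c_2$ by $c$ at most doubles $\lambda$ and $\Lambda$. Apply Proposition \ref{prop-all} to $(c_1,c)$. As $c<c_2$, it gives arbitrarily large $(c_1,c_2,\alpha)$-graphs. They have maximum degree at most $Kc_1$, and they are $(r,t)$-thin for $r=L/(2K\lambda)$ and some $t=t(c_1,c_2,\alpha)$. Let $m_0=\max\{2,rt\}$. By Lemma \ref{lem-thin}, a $\gamma$-expanding subgraph on at least $m_0$ vertices has $\gamma\le12/r<C\lambda/L$. \hfill$\Box$

\section{Separators and minors}\label{sec-sep}

A {\em separator} of an $m$-vertex graph is a set $S$ such that the other vertices can be split into two parts, each of size at most $2m/3$, with no edge between them. We use two facts that link separators and expansion \cite[Section 5]{Kri19}. Every separator of a $\gamma$-expander on $m$ vertices has size at least $\gamma m/(3(1+\gamma))$. Conversely, if all separators of an $m$-vertex graph have size at least $\beta m$, then it contains an induced $(3\beta/2)$-expander on at least $2m/3$ vertices.

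We first give the promised sharp form of the theorem of Moshkovitz and Shapira \cite{MS18} for vertex separators.

\begin{thm}\label{thm3}
There is an absolute constant $C$ such that for every integer $d\ge2$ there are arbitrarily large $n$ and graphs with $n$ vertices, $dn$ edges and maximum degree at most $32d$, in which
\begin{enumerate}
\item the girth is at least $\ln n/(C\ln d)$;
\item no subgraph containing a cycle is a $(C\ln d/\ln n)$-expander;
\item every subgraph on $m$ vertices has a separator of size at most $C(1+m\ln d/\ln n)$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof.} Take the graphs of Lemma \ref{lem-core}(a). They are $(r,2)$-thin with $r=D/16\ge\ln n/(1024\ln d)$. A cycle of length at most $r$ through $v$ would lie in $B(z)$ for any $z\in Q_v$. So the girth exceeds $r$. A subgraph containing a cycle thus has more than $r$ vertices, and by Lemma \ref{lem-thin} its expansion is at most $16/r$. Finally, suppose that the smallest separator of a subgraph on $m\ge3$ vertices has size $\beta m$. The second fact above and Lemma \ref{lem-thin} give $3\beta/2\le8/r+12/m$, so $\beta m\le8+6m/r$. \hfill$\Box$

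\bigskip

The second item is optimal for all $d$. Indeed, every graph with $n$ vertices and $dn$ edges is a $(d,3/2,3/n)$-graph. By Theorem \ref{thm1}, it has a subgraph of minimum degree at least $2$ with expansion $\Omega(\ln d/\ln n)$.

Lipton, Rose and Tarjan \cite{LRT79} proved that a hereditary family whose $m$-vertex members have separators of size $m/(\log m)^{1+\epsilon}$, for a fixed $\epsilon>0$, has bounded density. It is shown in \cite{MS18} that separators of size $m(\log\log m)^{1+o(1)}/\log m$ do not suffice for this conclusion. The extra factor can be made to grow as slowly as we wish.

\begin{corol}
Let $\omega(m)\ge1$ tend to infinity. There is a family of graphs of unbounded density, closed under taking subgraphs, in which every graph on $m\ge2$ vertices has a separator of size $O(\omega(m)\,m/\ln m)$.
\end{corol}

\noindent{\bf Proof.} For each $d$, take a graph from Theorem \ref{thm3} with $n$ so large that $\omega(m)\ge\ln d$ for all $m\ge\ln n/(C\ln d)$. Let the family consist of all subgraphs of these graphs. A subgraph on fewer than $\ln n/(C\ln d)$ vertices is a forest, and has a separator of size at most $1$. Any other subgraph has a separator of size $O(m\ln d/\ln n)=O(\omega(m)\,m/\ln m)$. \hfill$\Box$

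\bigskip

We do not know whether this remains true for bounded $\omega$.

We end with minors. Kawarabayashi and Reed \cite{KR10} proved that an $m$-vertex graph with no $K_h$-minor has a separator of size $O(h\sqrt m)$. Applying this to the expander of Theorem \ref{thm1}, and using the first fact above, we remove the degree assumption from the corresponding result of \cite{Kri18}.

\begin{corol}
Every $(c_1,c_2,\alpha)$-graph on $n$ vertices contains a complete minor of order
$$
\Omega\left(\frac{\ln(c_1/c_2)}{\ln(2/\alpha)}\,\sqrt{\alpha n}\right).
$$
\end{corol}

\end{document}
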